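# Wide and ICE-closed subcategories of Noetherian algebras via valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a module-finite algebra over a commutative Noetherian ring $R$. We classify the subcategories of $\operatorname{mod}\Lambda$ which are closed under images, cokernels and extensions. They correspond to those families of such subcategories over the finite dimensional algebras $\kappa(\mathfrak p)\otimes_R\Lambda$ which are stable under reduction of lattices over discrete valuation rings. No further assumption on $R$ or $\Lambda$ is needed. In particular, the Hovey–Takahashi classification of wide subcategories extends to all Noetherian algebras, and the compatibility condition of Iyama and Kimura for torsion classes has a valuative criterion. As an application, we list the wide subcategories for the Kronecker quiver over an arbitrary $R$.

**Contents**

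1. Introduction
2. Finite dimensional algebras
3. Preliminaries on Noetherian algebras
4. Preliminaries on modules over Noetherian schemes
5. ICE-closed subcategories of $\Lambda$
6. Wide subcategories for the Kronecker quiver over Noetherian rings

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring and $\Lambda$ is a Noetherian $R$-algebra, so $\Lambda$ is finitely generated as an $R$-module. Our goal is to classify the wide subcategories of $\operatorname{mod}\Lambda$, and more generally its ICE-closed subcategories, by means of finite dimensional algebras.

A subcategory is *wide* if it is closed under kernels, cokernels and extensions, and is a *torsion class* if it is closed under factor modules and extensions. Both kinds are *ICE-closed*, that is, closed under images, cokernels and extensions. We write $\operatorname{wide}\Lambda$, $\operatorname{tors}\Lambda$ and $\operatorname{ice}\Lambda$ for the corresponding posets.

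For $\Lambda=R$ the three notions agree and are parametrized by the specialization closed subsets of $\operatorname{Spec}R$ [G, H, T, SW]. Over a field, wide subcategories correspond to sets of pairwise Hom-orthogonal bricks [R1], and ICE-closed subcategories are the torsion classes of wide subcategories [ES]. For general $\Lambda$, Iyama and Kimura [IK1] classified Serre subcategories and torsionfree classes, and showed that a torsion class is determined by its fibres. We know of no earlier classification of wide subcategories in this generality.

For a commutative $R$-algebra $S$, put $S\Lambda:=S\otimes_R\Lambda$. The *fibre* of $\mathcal C\in\operatorname{ice}\Lambda$ at a prime ideal $\mathfrak p$ is $\mathcal C(\mathfrak p):=\{\kappa(\mathfrak p)\otimes_RC\mid C\in\mathcal C\}$. Taking fibres gives a map
$$\Phi:\operatorname{ice}\Lambda\longrightarrow\prod_{\mathfrak p\in\operatorname{Spec}R}\operatorname{ice}\kappa(\mathfrak p)\Lambda .$$
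An element $\mathcal X=(\mathcal X^{\mathfrak p})_{\mathfrak p}$ of the product is called a *family*. For $\mathfrak p\supseteq\mathfrak q$, put
$$\psi_{\mathfrak p}(\mathcal X^{\mathfrak p}):=\{M\in\operatorname{mod}\Lambda_{\mathfrak p}\mid \mathfrak p^nM/\mathfrak p^{n+1}M\in\mathcal X^{\mathfrak p}\text{ for all }n\ge0\},\qquad {\rm r}_{\mathfrak p\mathfrak q}(\mathcal X^{\mathfrak p}):=\kappa(\mathfrak q)\otimes_{R_{\mathfrak p}}\psi_{\mathfrak p}(\mathcal X^{\mathfrak p}).$$
The family is *compatible* if $\mathcal X^{\mathfrak q}\subseteq{\rm r}_{\mathfrak p\mathfrak q}(\mathcal X^{\mathfrak p})$ whenever $\mathfrak p\supseteq\mathfrak q$. For torsion classes these are the definitions of [IK1].

Iyama and Kimura asked when every compatible family of torsion classes lies in the image of $\Phi$. They proved this in several cases, including semilocal rings of dimension one [IK1] and extended Dynkin quivers over Dedekind domains or two-dimensional semilocal normal rings [IK2]. There is also a second difficulty. The map ${\rm r}_{\mathfrak p\mathfrak q}$ is defined through the whole category $\operatorname{mod}\Lambda_{\mathfrak p}$, so compatibility is itself hard to check. Beyond functorially finite torsion classes, it is computed in [IK2, Theorem 6.1] for the Kronecker quiver over a discrete valuation ring. This suggests the following problem.

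**Question 1.1.** Can the image of $\Phi$ be described using only finite dimensional modules and their lattices?

For a field extension $l/\kappa(\mathfrak p)$, let $l\mathcal X^{\mathfrak p}$ be the smallest ICE-closed subcategory of $\operatorname{mod}l\Lambda$ containing $l\otimes_{\kappa(\mathfrak p)}X$ for all $X\in\mathcal X^{\mathfrak p}$.

**Definition 1.2.** A family $\mathcal X$ is *valuative* if the following holds for every prime ideal $\mathfrak q$ and every discrete valuation ring $V$ with $R/\mathfrak q\subseteq V\subseteq\kappa(\mathfrak q)$. Let $\pi$ be a uniformizer, $l:=V/\pi V$, and $\mathfrak p:=\operatorname{Ker}(R\to l)$ the centre of $V$. Then each $X\in\mathcal X^{\mathfrak q}$ contains a $V\Lambda$-lattice $L$ with
$$L/\pi L\in l\mathcal X^{\mathfrak p}.$$

Our main result answers Question 1.1.

**Theorem 1.3.** *For every Noetherian $R$-algebra $\Lambda$, we have an isomorphism of posets*
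$$\Phi:\operatorname{ice}\Lambda\ \simeq\ \{\text{valuative families}\}.$$
*Its inverse sends $\mathcal X$ to $\Psi(\mathcal X):=\{M\in\operatorname{mod}\Lambda\mid M_{\mathfrak p}\in\psi_{\mathfrak p}(\mathcal X^{\mathfrak p})\text{ for all }\mathfrak p\}$. It restricts to isomorphisms*
$$\operatorname{wide}\Lambda\simeq\{\text{valuative families of wide subcategories}\},$$
$$\operatorname{tors}\Lambda\simeq\{\text{valuative families of torsion classes}\}.$$
*Moreover, a family is valuative if and only if it is compatible.*

For $\Lambda=R$ this recovers the classical results above. The last assertion shows in particular that all Noetherian algebras are compatible in the sense of [IK1]. It suffices to test Definition 1.2 on modules generating $\mathcal X^{\mathfrak q}$. For a wide subcategory, one may take its simple objects.

The main point is that lattices, chosen independently for each valuation, force the existence of a single $\Lambda$-module over a base of any dimension. One cannot restrict to adjacent prime ideals (Example 6.3). The theorem is a criterion for the whole family, and we do not claim a formula for an individual map ${\rm r}_{\mathfrak p\mathfrak q}$.

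As an application, we obtain the following list.

**Theorem 1.4** (Theorem 6.2). *Let $Q$ be the Kronecker quiver. Wide subcategories of $\operatorname{mod}RQ$ correspond bijectively to the following data.*

*(a) A specialization closed subset $W\subseteq\operatorname{Spec}R$.*

*(b) Pairwise disjoint subsets $U_\alpha\subseteq\operatorname{Spec}R\setminus W$, indexed by the real Schur roots, such that each $W\cup U_\alpha$ is specialization closed.*

*(c) A set $\Sigma$ of points of $\mathbb P^1_R$, closed in their fibres and lying over the complement of $W\cup\bigcup_\alpha U_\alpha$, whose union with the preimage of $W$ is specialization closed in $\mathbb P^1_R$.*

Section 2 shows that an ICE-closed subcategory contains a module as soon as it contains one of its degenerations. This takes the place of the reverse filtrations of [IK2]. Section 3 treats the map $\psi_{\mathfrak p}$, and Section 4 descends modules from a blow-up. In Section 5 we flatten an orbit closure by a blow-up, turn the given lattices into local models there, and glue them. Section 6 contains the applications to quivers.

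**Conventions.** Subcategories are full, closed under isomorphisms and contain $0$. An ICE-closed subcategory is closed under finite direct sums and direct summands, and its preimage under an exact functor is ICE-closed. We write $\operatorname{Filt}$ for the extension closure.

Let $D$ be a Noetherian domain over $R$ with quotient field $K$. A *model* of $X\in\operatorname{mod}K\Lambda$ is a module $M\in\operatorname{mod}D\Lambda$ with $K\otimes_DM\simeq X$. Over a discrete valuation ring, a *lattice* is a torsionfree model. A Noetherian local domain which is not a field is dominated by a discrete valuation ring of its quotient field [EGA, II, 7.1.7].

We write $\operatorname{Rep}_n$ for the affine $R$-scheme of finite type whose $S$-points are the $S\Lambda$-module structures on $S^n$. The group $\mathrm{GL}_n$ acts on it by conjugation.

## 2. Finite dimensional algebras

In this section, $A$ is a finite dimensional algebra over a field $k$, and $\mathcal X\in\operatorname{ice}A$.

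### 2.1. Field extensions

**Lemma 2.1.** *Let $k\subseteq l\subseteq m$ be fields.*

*(a) We have $m(l\mathcal X)=m\mathcal X$.*

*(b) If $l/k$ is finite, then each module in $l\mathcal X$, restricted to $A$, lies in $\mathcal X$.*

*(c) If $X\in\operatorname{mod}A$ and $l\otimes_kX\in l\mathcal X$, then $X\in\mathcal X$.*

*Proof.* The preimage of $m\mathcal X$ under $m\otimes_l-$ is ICE-closed and contains $l\otimes_k\mathcal X$. Hence $m(l\mathcal X)\subseteq m\mathcal X$, and the other inclusion is clear. The same argument for the restriction functor gives (b).

(c) The module $l\otimes_kX$ is obtained from finitely many modules $l\otimes_kX_i$ with $X_i\in\mathcal X$ by finitely many images, cokernels, extensions and isomorphisms. Choose bases in all modules involved, using $k$-bases for $X$ and the $X_i$. Let $D\subseteq l$ be the $k$-algebra generated by the entries of all resulting matrices, together with the inverse of a nonzero minor of maximal size of each nonzero morphism involved.

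Reduction modulo a maximal ideal of $D$ preserves all equations and the ranks of these morphisms. Thus it preserves the whole construction. Its residue field $l'$ is finite over $k$, and we obtain $l'\otimes_kX\in l'\mathcal X$. By (b), a direct sum of copies of $X$ lies in $\mathcal X$. ∎

### 2.2. Degenerations

We say that $X$ *degenerates* to $Y$ if, over an algebraic closure of $k$, the module $Y$ lies in the closure of the $\mathrm{GL}_n$-orbit of $X$. The splitting in the next proof goes back to Zwara [Z]; see also [R2].

**Proposition 2.2.** *If $X$ degenerates to $Y$ and $Y\in\mathcal X$, then $X\in\mathcal X$.*

*Proof.* By Lemma 2.1(c), we may assume that $k$ is algebraically closed. Every point of an orbit closure is the limit of a curve in the orbit [GO]. Thus $k((t))\otimes_kX$ contains a lattice $L$ over $k[[t]]$ with $L/tL\simeq Y$. After rescaling, we have $t^aX[[t]]\subseteq L\subseteq X[[t]]$ for some $a\ge0$.

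As an $A$-module, $L/t^{a+1}L$ is an iterated extension of copies of $Y$, so it lies in $\mathcal X$. The map $X\to L/t^{a+1}L$, $x\mapsto t^ax$, has an $A$-linear retraction, given by the coefficient of $t^a$. Hence $X\in\mathcal X$. ∎

## 3. Preliminaries on Noetherian algebras

### 3.1. Basic results

**Lemma 3.1.** *Let $\mathcal C\in\operatorname{ice}\Lambda$ and $\mathfrak p\in\operatorname{Spec}R$.*

*(a) If $C\in\mathcal C$ and $I$ is an ideal of $R$, then $IC$ and $C/IC$ lie in $\mathcal C$.*

*(b) The fibre $\mathcal C(\mathfrak p)$ is ICE-closed. If $\mathcal C$ is wide or a torsion class, then so is $\mathcal C(\mathfrak p)$.*

*(c) We have $C_{\mathfrak p}\in\psi_{\mathfrak p}(\mathcal C(\mathfrak p))$ for each $C\in\mathcal C$.*

*Proof.* Generators of $I$ give a map $C^r\to C$ with image $IC$. This proves (a), and (c) follows.

Up to a unit of $R_{\mathfrak p}$, each morphism or extension between localized modules is a localization. Each submodule of a localized module is also a localization. Hence $\mathcal C_{\mathfrak p}:=\{C_{\mathfrak p}\mid C\in\mathcal C\}$ inherits the closure properties of $\mathcal C$. By (a), we have $\mathcal C(\mathfrak p)=\mathcal C_{\mathfrak p}\cap\operatorname{mod}\kappa(\mathfrak p)\Lambda$, which gives (b). ∎

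For an ideal $J$, write $\operatorname{gr}^j_JM:=J^jM/J^{j+1}M$.

**Lemma 3.2.** *Let $J=(x_1,\dots,x_r)$ and $M\in\operatorname{mod}\Lambda$. There is $a\ge1$ such that, for all $j>a$, the Koszul differentials give an exact sequence of $\Lambda$-modules*
$$(\operatorname{gr}_J^{j-2}M)^{\binom r2}\to(\operatorname{gr}_J^{j-1}M)^{r}\to\operatorname{gr}_J^jM\to0 .$$

*Proof.* The graded module $\bigoplus_j\operatorname{gr}^j_JM$ is finitely generated over $R[T_1,\dots,T_r]$, where $T_i$ acts by $x_i$. Its Koszul homology is finitely generated and annihilated by the $T_i$, so it vanishes in large degrees. ∎

### 3.2. Methods of adic filtrations

In the next two results, $(R,\mathfrak m,k)$ is local, $\mathcal X\in\operatorname{ice}k\Lambda$, and $\psi:=\psi_{\mathfrak m}$.

**Proposition 3.3.** *(a) The subcategory $\mathcal F:=\operatorname{Filt}\mathcal X$ of $\operatorname{mod}\Lambda$ is ICE-closed.*

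*(b) A module $M$ lies in $\psi(\mathcal X)$ if and only if $M/\mathfrak m^nM\in\mathcal F$ for all $n$. It suffices that, for each $n$, there is a submodule $M'\subseteq\mathfrak m^nM$ with $M/M'\in\mathcal F$.*

*(c) The subcategory $\psi(\mathcal X)$ is ICE-closed. If $\mathcal X$ is wide or a torsion class, then so is $\psi(\mathcal X)$.*

*Proof.* (a) In a length category, the ICE-closed subcategories are exactly the torsion classes of wide subcategories [ES, Theorem A]. So $\mathcal X$ is a torsion class in some wide subcategory $\mathcal W$ of $\operatorname{mod}k\Lambda$. The simple objects of $\mathcal W$ are pairwise Hom-orthogonal bricks. Hence $\mathcal W':=\operatorname{Filt}\mathcal W$ is wide in $\operatorname{mod}\Lambda$ by [R1, 1.2].

A quotient in $\mathcal W'$ of an object of $\mathcal X$ is annihilated by $\mathfrak m$. It therefore lies in $\mathcal W$, and hence in $\mathcal X$. By induction along filtrations, $\mathcal F$ is closed under quotients in $\mathcal W'$. Thus $\mathcal F$ is a torsion class in $\mathcal W'$, and is ICE-closed.

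(b) The objects of $\mathcal F$ annihilated by $\mathfrak m$ are those of $\mathcal X$. Now apply Lemma 3.1(a) to $\mathcal F$.

(c) Let $f:M\to N$ be a morphism in $\psi(\mathcal X)$, and let $f_j:M/\mathfrak m^jM\to N/\mathfrak m^jN$ be the induced map. Since $R/\mathfrak m^j\otimes_R\operatorname{Cok}f=\operatorname{Cok}f_j\in\mathcal F$, we have $\operatorname{Cok}f\in\psi(\mathcal X)$.

For $L:=\operatorname{Im}f$, we have $L/(L\cap\mathfrak m^jN)=\operatorname{Im}f_j\in\mathcal F$. By the Artin–Rees lemma, $L\cap\mathfrak m^jN\subseteq\mathfrak m^nL$ for $j\gg n$. Hence $L\in\psi(\mathcal X)$ by (b).

Next let $0\to L\to M\to N\to0$ be exact with $L,N\in\psi(\mathcal X)$. For $j\gg n$ we have $L\cap\mathfrak m^jM\subseteq\mathfrak m^nL$. Then $M/(\mathfrak m^nL+\mathfrak m^jM)$ is an extension of $N/\mathfrak m^jN$ by $L/\mathfrak m^nL$, and (b) gives $M\in\psi(\mathcal X)$.

If $\mathcal X$ is a torsion class, then $\mathcal F$ and $\psi(\mathcal X)$ are closed under quotients. If $\mathcal X$ is wide, then so is $\mathcal F$. In this case, for a surjection $f:M\to N$ in $\psi(\mathcal X)$ with kernel $L$, we have $L/(L\cap\mathfrak m^jM)=\operatorname{Ker}f_j\in\mathcal F$. As before, $L\in\psi(\mathcal X)$. ∎

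**Lemma 3.4.** *Let $(R,\mathfrak m,k)\to(S,\mathfrak n,l)$ be a local homomorphism of Noetherian local rings.*

*(a) If $M\in\psi_{\mathfrak m}(\mathcal X)$, then $S\otimes_RM\in\psi_{\mathfrak n}(l\mathcal X)$.*

*(b) If $S$ is finite over $R$, then restriction sends $\psi_{\mathfrak n}(l\mathcal X)$ to $\psi_{\mathfrak m}(\mathcal X)$.*

*Proof.* (a) Put $T:=S/\mathfrak n^j$ and $\mathcal F':=\operatorname{Filt}(l\mathcal X)$. Since $T\otimes_RM=T\otimes_RM/\mathfrak m^jM$, it suffices to show that $T\otimes_RN\in\mathcal F'$ for $N\in\operatorname{Filt}\mathcal X$.

For $X\in\mathcal X$, we have $\operatorname{Tor}^R_i(T,X)\simeq\operatorname{Tor}_i^R(T,k)\otimes_kX$. The first factor has finite length over $S$, so this module lies in $\mathcal F'$. An exact sequence $0\to N'\to N\to X\to0$ gives an exact sequence
$$\operatorname{Tor}_1^R(T,X)\to T\otimes_RN'\to T\otimes_RN\to T\otimes_RX\to0 .$$
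As $\mathcal F'$ is closed under cokernels and extensions, induction on the filtration of $N$ proves the claim.

(b) For $N\in\psi_{\mathfrak n}(l\mathcal X)$, the module $N/\mathfrak m^jN$ has finite length and lies in $\psi_{\mathfrak n}(l\mathcal X)$. Hence it lies in $\operatorname{Filt}(l\mathcal X)$, and Lemma 2.1(b) applies. ∎

Now let $R$ be arbitrary again. A related correction procedure for torsion classes is [IK1, Proposition 3.34].

**Proposition 3.5.** *Let $\mathcal C\in\operatorname{ice}\Lambda$, let $I$ be an ideal of $R$, and let $M\in\operatorname{mod}\Lambda$. Assume that $M_{\mathfrak p}\in\psi_{\mathfrak p}(\mathcal C(\mathfrak p))$ for all $\mathfrak p\not\supseteq I$. Then $M$ has a submodule $C\in\mathcal C$ containing $I^nM$ for some $n$.*

*Proof.* Let $\mathcal A$ consist of the modules satisfying the assumption, and $\mathcal B$ of those satisfying the conclusion. By Lemma 3.1(c) and Proposition 3.3, $\mathcal A$ is ICE-closed and contains $\mathcal C$.

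First we show that $\mathcal B$ is closed under extensions. Let $0\to M'\to M\to M''\to0$ be exact, with submodules $C'\subseteq M'$ and $C''\subseteq M''$ as in the conclusion. Let $N\subseteq M/C'$ be the preimage of $C''$. By the Artin–Rees lemma, $I^nN\cap(M'/C')=0$ for large $n$. Thus $I^nN\simeq I^nC''\in\mathcal C$. The preimage of $I^nN$ in $M$ is an extension of this module by $C'$, and it contains a power of $I$ times $M$. Hence $M\in\mathcal B$.

Suppose that $\mathcal A\not\subseteq\mathcal B$. Choose $M\in\mathcal A\setminus\mathcal B$ whose annihilator $\mathfrak q$ in $R$ is maximal. Then $I\not\subseteq\mathfrak q$. If $ab\in\mathfrak q$ and $a,b\notin\mathfrak q$, then $aM$ and $M/aM$ lie in $\mathcal A$ and have larger annihilators. This would give $M\in\mathcal B$. So $\mathfrak q$ is prime, and $M_{\mathfrak q}\in\mathcal C(\mathfrak q)$.

Choose $C\in\mathcal C$ and $f:C\to M$ such that $f_{\mathfrak q}$ is an isomorphism. Some $r\notin\mathfrak q$ annihilates $\operatorname{Ker}f$, and $r$ acts injectively on $r^nC$ for large $n$. Thus $f$ embeds $r^nC\in\mathcal C$ in $M$. The cokernel lies in $\mathcal A$ and has a larger annihilator, so it lies in $\mathcal B$. Hence $M\in\mathcal B$, a contradiction. ∎

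## 4. Preliminaries on modules over Noetherian schemes

In this section, $\mathcal X$ is an arbitrary family.

### 4.1. Good modules

For a field $F$ over $R$, put $\mathcal X^F:=F\mathcal X^{\mathfrak p}$, where $\mathfrak p=\operatorname{Ker}(R\to F)$. For a point $t$ of a Noetherian $R$-scheme $T$, put $\mathcal X^t:=\mathcal X^{\kappa(t)}$. A *module on $T$* means a coherent $\mathcal O_T\otimes_R\Lambda$-module.

We call a module $M$ on $T$ *good at $t$* if $M_t\in\psi_{\mathfrak m_t}(\mathcal X^t)$. Lemma 2.1(a), Proposition 3.3 and Lemma 3.4(a) give the following facts.

- **(G1)** The modules which are good at $t$ form an ICE-closed subcategory.
- **(G2)** If $f:T'\to T$ is a morphism of Noetherian $R$-schemes and $M$ is good at $f(t')$, then $f^*M$ is good at $t'$.
- **(G3)** If $M_t$ is free over $\mathcal O_{T,t}$, then $M$ is good at $t$ if and only if $\kappa(t)\otimes M\in\mathcal X^t$.

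If $M$ is defined on a closed subscheme containing $t$, goodness at $t$ may be tested on that subscheme.

For a Noetherian local $R$-algebra $S$, let $\mathcal G_S\in\operatorname{ice}S\Lambda$ consist of the modules which are good at the closed point. For a prime ideal $P$ of $S$, its fibre
$$\mathcal G_S(P)=\mathcal G_{S/P}(0)\in\operatorname{ice}\kappa(P)\Lambda$$
consists of the modules having a model in $\mathcal G_{S/P}$. In this notation, ${\rm r}_{\mathfrak p\mathfrak q}(\mathcal X^{\mathfrak p})=\mathcal G_{R_{\mathfrak p}}(\mathfrak qR_{\mathfrak p})$.

### 4.2. Direct images along blow-ups

**Proposition 4.1.** *Let $(S,\mathfrak n,k)$ be a Noetherian local domain over $R$ with quotient field $K$. Let $Y\to\operatorname{Spec}S$ be the blow-up of a nonzero ideal. If a module $N$ on $Y$ is good at all points of the closed fibre, then its generic fibre $X$ lies in $\mathcal G_S(0)$.*

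*Proof.* Write $Y=\operatorname{Proj}B$, where $B$ is the Rees algebra, and put $I:=B_+$. The graded $B\Lambda$-module
$$G:=\bigoplus_{i\ge0}H^0(Y,N(i))$$
is finitely generated, and each $G_i$ is a model of $X$ over $S$. We show that $G_i\in\mathcal G_S$ for $i\gg0$.

Fix $j$, and regard $H:=\operatorname{gr}^j_{\mathfrak n}G$ as a graded module over $\overline B:=B/\mathfrak nB$. Outside $V(I)$, the module $G$ is the pullback of $N$. By (G1) and (G2), $H$ is good at each prime ideal of $\overline B$ not containing $I$.

Let $B'$ be the localization of $\overline B$ at its maximal ideal $I\overline B$, and put $H':=B'\otimes_{\overline B}H$. The ring $B'$ is a $k$-algebra with residue field $k$. Thus $\mathcal G_{B'}$ contains $B'\otimes_k\mathcal X^k$, and therefore $\mathcal X^P\subseteq\mathcal G_{B'}(P)$ for every prime ideal $P$ of $B'$. Proposition 3.5 gives $C\in\mathcal G_{B'}$ with
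$$I^mH'\subseteq C\subseteq H'$$
for some $m$.

For $i\gg0$ we have $H_i\subseteq I^mH$. The composite of $k\Lambda$-linear maps
$$H_i\to C/I^{i+1}C\to H'/I^{i+1}H'=H/I^{i+1}H\to H_i$$
is then the identity. The $k\Lambda$-module $C/I^{i+1}C$ is filtered by objects of $\mathcal X^k$. Hence $H_i=\operatorname{gr}^j_{\mathfrak n}G_i$ lies in $\mathcal X^k$ for $i\gg0$.

It remains to choose $i$ independently of $j$. Apply Lemma 3.2 to $G$ and generators of $\mathfrak n$, and let $a$ be the resulting integer. The exact sequences there preserve the degree $i$. Choose $i$ which works for $j=0,\dots,a$. Since $\mathcal X^k$ is closed under cokernels, the same $i$ works for all $j$. ∎

## 5. ICE-closed subcategories of $\Lambda$

### 5.1. Properties of valuative families

**Lemma 5.1.** *Let $\mathcal X$ be a family. Let $V$ be any discrete valuation ring over $R$, with uniformizer $\pi$, quotient field $K$ and residue field $l$.*

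*(a) The ICE-closed subcategory $\mathcal G_V(0)$ consists of the modules having a lattice $L$ with $L/\pi L\in\mathcal X^l$.*

*(b) If $\mathcal X$ is compatible, then it is valuative.*

*(c) If $\mathcal X$ is valuative, then $\mathcal X^K\subseteq\mathcal G_V(0)$.*

*Proof.* (a) If $M\in\mathcal G_V$, then $\pi^aM\in\mathcal G_V$ is torsionfree for large $a$ and has the same generic fibre. Now use (G3).

(b) Let $V$, $\mathfrak p$ and $\mathfrak q$ be as in Definition 1.2. Each $X\in\mathcal X^{\mathfrak q}$ has a model in $\mathcal G_{R_{\mathfrak p}/\mathfrak qR_{\mathfrak p}}$. Extend scalars to $V$, and apply (G2) and (a).

(c) Put $\mathfrak q:=\operatorname{Ker}(R\to K)$. Since $\mathcal G_V(0)$ is ICE-closed, it suffices to treat $K\otimes_{\kappa(\mathfrak q)}X$ with $X\in\mathcal X^{\mathfrak q}$. The ring $V_0:=V\cap\kappa(\mathfrak q)$ is dominated by $V$. It is either $\kappa(\mathfrak q)$ or a discrete valuation ring as in Definition 1.2. In both cases $X$ has a model in $\mathcal G_{V_0}$, and (G2) applies. ∎

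Part (a) justifies testing Definition 1.2 on generators. In the rest of this subsection, $\mathcal X$ is valuative. The key step towards Theorem 1.3 is the following local result.

**Theorem 5.2.** *For every Noetherian local domain $S$ over $R$ with quotient field $K$, we have $\mathcal X^K\subseteq\mathcal G_S(0)$.*

Its proof follows two preparatory propositions.

**Proposition 5.3.** *If a module $M$ on a Noetherian $R$-scheme $T$ is good at $t$, then it is good on a nonempty open subset of $\overline{\{t\}}$.*

*Proof.* (I) Assume first that $T=\operatorname{Spec}D$ is integral with generic point $t$. After shrinking $T$, we may assume that $M$ is free of rank $n$ over $D$. Let $Z$ be the closure of the image of the orbit map $\mathrm{GL}_{n,D}\to\operatorname{Rep}_{n,D}$ of $M$.

This image is constructible, and it is dense in the generic fibre of $Z$. The locus where a constructible set is dense in the fibres is constructible [EGA, IV, 9.5.3]. After shrinking $T$ again, the image is therefore dense in every fibre of $Z$. Consequently, for each field $F$ over $D$, the module $F\otimes_DM$ degenerates to every module given by a point of $Z(F)$.

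Let $s\ne t$ be a point of $T$. Choose a discrete valuation ring $V$ of $\kappa(t)$ dominating $D_s$, with residue field $l$. By Lemma 5.1, the generic fibre of $M$ has a $V$-lattice $L$ with $l\otimes_VL\in\mathcal X^l$. A basis of $L$ defines a $V$-point of $\operatorname{Rep}_{n,D}$. Its generic point lies in $Z$, so it is a $V$-point of $Z$.

Thus $l\otimes_DM$ degenerates to $l\otimes_VL$. Proposition 2.2 and Lemma 2.1(c) give $\kappa(s)\otimes_DM\in\mathcal X^s$. By (G3), $M$ is good at $s$.

(II) In general, we may assume that $T$ is affine and that $t$ is a prime ideal $P$. Take $a$ as in Lemma 3.2 for $M$ and $P$. By (I), the modules $\operatorname{gr}_P^0M,\dots,\operatorname{gr}_P^aM$ are good on a common nonempty open subset $U\subseteq V(P)$.

By Lemma 3.2 and (G1), all $\operatorname{gr}^j_PM$ are good on $U$, and hence so are all $M/P^jM$. For $s\in U$, the module $\operatorname{gr}^j_{\mathfrak m_s}M_s$ depends only on $M/P^{j+1}M$. Therefore $M$ is good on $U$. ∎

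**Proposition 5.4.** *Let $T$ be an integral Noetherian $R$-scheme with function field $K$, and let $X\in\mathcal X^K$. Assume the following for each $t\in T$, where $S:=\widehat{\mathcal O}_{T,t}$.*

*(i) $\mathcal X^P\subseteq\mathcal G_S(P)$ for each non-minimal prime ideal $P$ of $S$.*

*(ii) $\kappa(P)\otimes_KX\in\mathcal G_S(P)$ for each minimal prime ideal $P$ of $S$.*

*Then $X$ is the generic fibre of a module on $T$ which is good at every point.*

Condition (ii) makes sense because minimal prime ideals of $S$ contract to zero, by flatness.

*Proof.* There are modules on $T$ with generic fibre $X$, for instance the subsheaf of the constant sheaf $X$ generated by a basis. For such a module $M$, let $B(M)$ be the closure of the set of points where $M$ is not good. Choose $M$ with $B(M)$ minimal.

Suppose that $B(M)\neq\emptyset$, and let $t$ be the generic point of one of its irreducible components. The module $M$ is good at every proper generization of $t$. By (G2), $\widehat M:=S\otimes M_t$ is good at every non-maximal prime ideal $P$ of $S$.

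We claim that $\widehat M_P\in\psi_P(\mathcal G_S(P))$ for these $P$. If $P$ is not minimal, this follows from (i). If $P$ is minimal, then $\widehat M_P=S_P\otimes_KX$. Its graded pieces are direct sums of copies of $\kappa(P)\otimes_KX$, so (ii) applies.

By Proposition 3.5, $\widehat M$ has a submodule of finite colength in $\mathcal G_S$. It is the completion of a submodule $N\subseteq M_t$ of finite colength. Completion does not change graded pieces, so $N$ is good at $t$. If $t$ is the generic point of $T$, then $M$ is already good at $t$, and we take $N=M_t$.

Let $j:\operatorname{Spec}\mathcal O_{T,t}\to T$ be the canonical map, and put
$$M':=\operatorname{Ker}\big(M\to j_*(M_t/N)\big).$$
This is a module on $T$ with generic fibre $X$. It agrees with $M$ outside $\overline{\{t\}}$, and $M'_t=N$. By Proposition 5.3, it is good on a nonempty open subset of $\overline{\{t\}}$. Hence $B(M')\subsetneq B(M)$, a contradiction. ∎

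We use the flattening theorem [RG, I, Théorème 5.2.2] in the following form. For a scheme of finite type over a Noetherian domain, there is a blow-up of the base along a nonzero ideal such that the strict transform is flat.

*Proof of Theorem 5.2.* We use induction on $d=\dim S$, simultaneously for all $S$. The case $d=0$ is trivial. Let $d>0$, and let $X\in\mathcal X^K$ have dimension $n$.

Let $O\subseteq\operatorname{Rep}_{n,K}$ be the orbit closure of $X$. Apply the flattening theorem to the closure of $O$ in $\operatorname{Rep}_{n,S}$. We obtain a blow-up $Y\to\operatorname{Spec}S$ and a closed subscheme
$$Z\subseteq\operatorname{Rep}_{n,Y}$$
which is flat over $Y$ and has generic fibre $O$. Let $E$ be the tautological module on $Z$. It is free of rank $n$ over $\mathcal O_Z$.

By Proposition 4.1, it suffices to verify the assumptions of Proposition 5.4 for $Y$ and $X$. The local rings of $Y$ have dimension at most $d$ by the dimension inequality [M, Theorem 15.5]. So (i) holds by induction. Condition (ii) is trivial at the generic point. Fix any other point $y\in Y$ and a minimal prime ideal $P$ of $\widehat{\mathcal O}_{Y,y}$.

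(Step 1) *The module $E$ is good at some closed point $z$ of the fibre $Z_y$.*

Choose a discrete valuation ring $V$ of $K$ dominating $\mathcal O_{Y,y}$, with residue field $l$. By Lemma 5.1, $X$ has a $V$-lattice whose reduction lies in $\mathcal X^l$. A basis of this lattice defines a $Y$-morphism $\operatorname{Spec}V\to Z$. Let $z_0\in Z_y$ be the image of the closed point.

By Lemma 2.1(c) and (G3), $E$ is good at $z_0$. By Proposition 5.3, it is good on a nonempty locally closed subset of $Z_y$. Since $Z_y$ is of finite type over a field, this subset contains a closed point $z$.

(Step 2) *Put $S_1:=\widehat{\mathcal O}_{Y,y}/P$. There are a finite extension $S_1\subseteq S_2$ of local domains and a $Y$-morphism $\operatorname{Spec}S_2\to Z$ sending the closed point to $z$.*

Let $B$ be the completed local ring of $Z\times_Y\operatorname{Spec}S_1$ at $z$. It is flat over $S_1$, and its residue field is finite over that of $S_1$. If $e$ is the dimension of its closed fibre, then $\dim B=\dim S_1+e$ by flatness [M, Theorem 15.1].

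Lift a system of parameters of the closed fibre to $f_1,\dots,f_e\in B$. Then $B/(f_1,\dots,f_e)$ has dimension at least $\dim S_1$. It is finite over the complete ring $S_1$ by [M, Theorem 8.4]. Let $S_2$ be a quotient domain of maximal dimension. Since $\dim S_2\geq\dim S_1$, the finite map $S_1\to S_2$ is injective.

(Step 3) Let $K_i$ be the quotient field of $S_i$, and let $E_2$ be the pullback of $E$ to $S_2$. By (G2), we have $E_2\in\mathcal G_{S_2}$.

The generic point of $\operatorname{Spec}S_2$ lies over the generic point of $Y$, so it maps to $O$. Thus $K_2\otimes_KX$ degenerates to $K_2\otimes_{S_2}E_2\in\mathcal G_{S_2}(0)$. Applying Proposition 2.2 to the ICE-closed subcategory $\mathcal G_{S_2}(0)$, we find that $K_2\otimes_KX$ has a model in $\mathcal G_{S_2}$.

By Lemma 3.4(b), this model lies in $\mathcal G_{S_1}$ after restriction. Its generic fibre over $S_1$ is a direct sum of $[K_2:K_1]$ copies of $K_1\otimes_KX$. Hence $K_1\otimes_KX\in\mathcal G_{S_1}(0)$, which is condition (ii). ∎

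### 5.2. Proof of Theorem 1.3

Let $\mathcal C\in\operatorname{ice}\Lambda$. By Lemma 3.1(c), the family $\Phi(\mathcal C)$ is compatible and $\mathcal C\subseteq\Psi\Phi(\mathcal C)$. Proposition 3.5 with $I=R$ gives the opposite inclusion. By Lemma 5.1(b), every compatible family, and in particular $\Phi(\mathcal C)$, is valuative.

Conversely, let $\mathcal X$ be valuative. Then $\mathcal C:=\Psi(\mathcal X)$ is ICE-closed by Proposition 3.3, and $\mathcal C(\mathfrak q)\subseteq\mathcal X^{\mathfrak q}$ for each $\mathfrak q$.

Let $X\in\mathcal X^{\mathfrak q}$. By Theorem 5.2, the assumptions of Proposition 5.4 hold for $T=\operatorname{Spec}R/\mathfrak q$. Thus $X$ has a model $M$ over $R/\mathfrak q$ which is good at every prime ideal containing $\mathfrak q$. At all other prime ideals, $M$ vanishes. Hence $M\in\mathcal C$ and $X\in\mathcal C(\mathfrak q)$. This proves $\Phi\Psi(\mathcal X)=\mathcal X$, and shows that $\mathcal X$ is compatible.

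Both $\Phi$ and $\Psi$ preserve inclusions. They preserve wide subcategories and torsion classes by Lemma 3.1(b) and Proposition 3.3(c). ∎

## 6. Wide subcategories for the Kronecker quiver over Noetherian rings

### 6.1. The valuative condition for quivers

Let $Q$ be a finite acyclic quiver. For each real Schur root $\alpha$, Crawley-Boevey [CB] constructed a $\mathbb ZQ$-lattice $M_\alpha$ whose scalar extension to any field is the exceptional module of dimension vector $\alpha$. Write $M_\alpha^S:=S\otimes_{\mathbb Z}M_\alpha$. The following extends [IK2, Proposition 5.3] from torsion classes of extended Dynkin quivers.

**Proposition 6.1.** *Let $\mathcal X$ be a family for $RQ$, and let $V,l,\mathfrak p,\mathfrak q$ be as in Definition 1.2. Then $M_\alpha^{\kappa(\mathfrak q)}$ has a lattice with reduction in $l\mathcal X^{\mathfrak p}$ if and only if $M_\alpha^{\kappa(\mathfrak p)}\in\mathcal X^{\mathfrak p}$.*

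*Proof.* For the "if" part, take the lattice $M_\alpha^V$. Conversely, the rigid module $M_\alpha^l$ has a dense orbit among the representations of dimension vector $\alpha$. So it degenerates to the reduction of any lattice. Apply Proposition 2.2 and Lemma 2.1(c). ∎

For a Dynkin quiver, every indecomposable module is exceptional. Hence $\operatorname{ice}RQ$ consists of the families for which the set of roots occurring in $\mathcal X^{\mathfrak p}$ increases with $\mathfrak p$. A similar description of thick subcategories of perfect complexes is due to Antieau and Stevenson [AS].

From now on, $Q$ is the Kronecker quiver $1\rightrightarrows2$. Its real Schur roots are the pairs $(i,j)$ of non-negative integers with $|i-j|=1$. If $M=(M_1,M_2,a,b)$ has free components of equal rank, put
$$\Delta(M):=\det(sb-ta).$$
This is a binary form in $s,t$, defined up to a unit. Over a field $k$, such a module is regular exactly when $\Delta(M)\ne0$. Its *support* is then the zero set of $\Delta(M)$ in $\mathbb P^1_k$.

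For a set $\Sigma$ of closed points of $\mathbb P^1_k$, let $\mathcal R_\Sigma$ consist of the regular modules with support in $\Sigma$. It is generated by the simple regular modules $N_x$ with $x\in\Sigma$.

By Kronecker's classification, a nonempty set of pairwise Hom-orthogonal bricks consists of the two simple modules, of one exceptional module, or of simple regular modules. So the wide subcategories of $\operatorname{mod}kQ$ are
$$\operatorname{mod}kQ,\qquad\operatorname{add}M_\alpha^k,\qquad\mathcal R_\Sigma .$$
Under a field extension $l/k$, they become $\operatorname{mod}lQ$, $\operatorname{add}M_\alpha^l$ and $\mathcal R_{\Sigma'}$, where $\Sigma'$ is the preimage of $\Sigma$. For the last case, note that $N_{x'}$ is the cokernel of an endomorphism of $l\otimes_kN_x$ whenever $x'$ lies over $x$.

**Theorem 6.2.** *The data $(W,(U_\alpha)_\alpha,\Sigma)$ of Theorem 1.4 correspond bijectively to $\operatorname{wide}RQ$. The fibre at $\mathfrak p$ of the corresponding subcategory is*
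$$\mathcal X^{\mathfrak p}=\begin{cases}\operatorname{mod}\kappa(\mathfrak p)Q&\text{if }\mathfrak p\in W,\\ \operatorname{add}M_\alpha^{\kappa(\mathfrak p)}&\text{if }\mathfrak p\in U_\alpha,\\ \mathcal R_{\Sigma\cap\mathbb P^1_{\kappa(\mathfrak p)}}&\text{otherwise.}\end{cases}$$

### 6.2. Proof of Theorem 6.2

The displayed formula identifies arbitrary families of wide subcategories with data as in Theorem 1.4, without the conditions on specialization. By Theorem 1.3, it remains to show that these conditions are equivalent to the family being valuative.

(I) Every pair $\mathfrak q\subsetneq\mathfrak p$ arises from some $V$ in Definition 1.2. By Proposition 6.1, the valuative condition for $\mathfrak q\in U_\alpha$ says that $\mathfrak p\in W\cup U_\alpha$. For $\mathfrak q\in W$, testing the two simple modules shows that it says $\mathfrak p\in W$. These are conditions (a) and (b).

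(II) Let $x\in\Sigma$ lie over $\mathfrak q$, and let $V,l,\mathfrak p$ be as in Definition 1.2. Choose a primitive form $F\in V[s,t]$ defining $x$, of degree $d$. Its zero set in $\mathbb P^1_V$ is the closure of $x$.

The components of degrees $d-1$ and $d$ of $V[s,t]/(F)$, with multiplication by $s$ and $t$, form a lattice of $N_x$. Its reduction is regular with support $\{\overline F=0\}$. Any lattice $L$ of $N_x$ satisfies $\Delta(L)\in VF$, so every regular reduction has this same support. Also, no reduction lies in $\operatorname{add}M_\alpha^l$, by its dimension vector.

Thus, for $\mathfrak p\notin W$, the valuative condition for $N_x$ and $V$ holds exactly when all points of $\{\overline F=0\}\subseteq\mathbb P^1_l$ map to $\Sigma$. For $\mathfrak p\in W$ it is automatic.

The images of these points are specializations of $x$ in $\mathbb P^1_R$. Conversely, let $x'\neq x$ be any specialization of $x$. Choose a discrete valuation ring $V'$ of $\kappa(x)$ dominating the local ring of $\overline{\{x\}}$ at $x'$. Since $\kappa(x)$ is finite over $\kappa(\mathfrak q)$, the ring $V:=V'\cap\kappa(\mathfrak q)$ is a discrete valuation ring. The morphism $\operatorname{Spec}V'\to\mathbb P^1_V$ sends the closed point to a point of $\{\overline F=0\}$ lying over $x'$.

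Hence the valuative conditions for $N_x$, taken over all $V$, say that every specialization of $x$ belongs to $\Sigma$ or lies over $W$. This is condition (c). ∎

**Example 6.3.** Let $R=k[[u,v]]$, and let $\mathcal X^{\mathfrak p}$ consist of all regular $\kappa(\mathfrak p)Q$-modules for every $\mathfrak p$.

Suppose that there is no prime ideal strictly between $\mathfrak q$ and $\mathfrak p$. By the Krull–Akizuki theorem, every $V$ as in Definition 1.2 with centre $\mathfrak p$ has residue field finite over $\kappa(\mathfrak p)$. So the valuative condition holds for all such pairs.

However, the closure of the point $[u:v]$ of the generic fibre is the blow-up of $\operatorname{Spec}R$ at its closed point. It contains the generic point of $\mathbb P^1_k$. By Theorem 6.2, this family does not come from a wide subcategory of $\operatorname{mod}RQ$.

## References

[AS] B. Antieau, G. Stevenson, *Derived categories of representations of small categories over commutative noetherian rings*, Pacific J. Math. 283 (2016).

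[CB] W. Crawley-Boevey, *Rigid integral representations of quivers*, CMS Conf. Proc. 18 (1996).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique II, IV*, Publ. Math. IHÉS 8 (1961), 28 (1966).

[ES] H. Enomoto, A. Sakai, *ICE-closed subcategories and wide τ-tilting modules*, Math. Z. 300 (2022); arXiv:2010.05433.

[G] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).

[GO] F. Grunewald, J. O'Halloran, *A characterization of orbit closure and applications*, J. Algebra 116 (1988).

[H] M. Hovey, *Classifying subcategories of modules*, Trans. Amer. Math. Soc. 353 (2001).

[IK1] O. Iyama, Y. Kimura, *Classifying subcategories of modules over Noetherian algebras*, Adv. Math. 446 (2024); arXiv:2106.00469.

[IK2] O. Iyama, Y. Kimura, *Torsion classes of extended Dynkin quivers over commutative rings*, arXiv preprint (2023).

[M] H. Matsumura, *Commutative ring theory*, Cambridge University Press, 1986.

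[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).

[R1] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).

[R2] C. M. Ringel, *The ladder construction of Prüfer modules*, arXiv:0705.3905.

[SW] D. Stanley, B. Wang, *Classifying subcategories of finitely generated modules over a Noetherian ring*, J. Pure Appl. Algebra 215 (2011).

[T] R. Takahashi, *Classifying subcategories of modules over a commutative noetherian ring*, J. Lond. Math. Soc. 78 (2008).

[Z] G. Zwara, *Degenerations of finite-dimensional modules are given by extensions*, Compositio Math. 121 (2000).
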